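\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage[margin=0.9in]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\SLR}{\mathrm{SL}(2,\mathbb{R})}
\newcommand{\SLC}{\mathrm{SL}(2,\mathbb{C})}
\newcommand{\slC}{\mathfrak{sl}(2,\mathbb{C})}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\rot}{\operatorname{rot}}

\newtheorem{teo}{Theorem}[section]
\newtheorem{proposition}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{definition}[teo]{Definition}
\newtheorem{coro}[teo]{Corollary}

\begin{document}

\title[Geodesic completeness of metrics on $\SLC$]{Geodesic completeness of left-invariant pseudo-Riemannian metrics on $\SLC$}
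\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the geodesically complete left-invariant pseudo-Riemannian metrics on the real Lie group $\SLC$, in every signature, outside an algebraic hypersurface of metrics. Such a metric is complete if and only if either its dual quadratic form has no zero on the nilpotent cone, or it defines a billiard in an annulus of the Riemann sphere whose return map is conjugate to a rotation. We then prove that the algebraic criterion known for $\SLR$ holds on $\SLC$ outside a nowhere dense set, and that this exceptional set has positive Lebesgue measure. As a consequence, on every semisimple Lie group whose Lie algebra contains $\slC$, the set of complete metrics is neither closed nor semi-algebraic.
\end{abstract}

\maketitle

\section{Introduction}

An indefinite left-invariant metric on a Lie group need not be geodesically complete, and deciding which ones are is a basic problem of homogeneous pseudo-Riemannian geometry. By the work of Arnold \cite{Arnold}, it amounts to deciding whether a quadratic vector field on the Lie algebra has a solution that escapes to infinity in finite time. This never happens on compact groups \cite{Marsden} or, more generally, on groups whose adjoint representation has linear growth \cite{EFSZ}. The problem has also been solved in dimension three, see \cite{GL,BM,CFZ,CF}. Among non-compact simple groups, however, an answer has been available only for those locally isomorphic to $\SLR$.

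Let us recall this answer. Let $G$ be semisimple and let $B$ be a non-zero multiple of the Killing form of its Lie algebra $\fg$. A left-invariant metric is written $q(x,y)=B(\Phi x,y)$, and its geodesics correspond to the solutions of the Lax-pair equation
\begin{equation}\label{eq:lax}
\dot z=[z,\Phi^{-1}z],\qquad z\in\fg .
\end{equation}
The \emph{dual form} $H(z)=B(z,\Phi^{-1}z)$ is a first integral, and the level $H=0$ corresponds to lightlike geodesics. Let $\NN$ be the cone of non-zero nilpotent elements of $\fg$. Tholozan \cite{Tholozan} showed that $q$ is complete if $H$ has no zero on $\NN$. The classification of Bromberg and Medina \cite{BM}, obtained again by other methods in \cite{Tholozan,EFR}, can be restated as follows: \emph{a left-invariant metric on $\SLR$ is complete if and only if $H$ does not change sign on $\NN$.}

The next non-compact simple group is $\SLC$, regarded as a real Lie group. Its left-invariant metrics depend on $21$ parameters. Elshafei, Ferreira and Reis \cite{EFR} classified the complete \emph{holomorphic} metrics on this group, and explained why their normal form method is not suited to the pseudo-Riemannian ones. The closest earlier work on the latter is that of Ebrahimi, Kashani and Vanaei \cite{EKV}, on Lorentzian metrics. They proved that a metric with a left-invariant Killing field is complete if and only if it has no \emph{conical spiral}, that is, no non-zero solution with $z(t_1)=c\,z(t_0)$ and $0<c\neq1$. They also showed that $\{H=0\}$ may cross $\NN$ transversally for a complete metric, and that such an intersection is then a cone over tori.

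In this paper we treat metrics of any signature, with no symmetry assumption. We call a metric on $\SLC$ \emph{regular} if no element of $\NN$ is an equilibrium of \eqref{eq:lax}. Equivalently, no non-trivial unipotent one-parameter subgroup is a geodesic. All metrics outside an algebraic hypersurface are regular. Let $\Sigma$ be the set of rays contained in $\NN\cap\{H=0\}$. Equation \eqref{eq:lax} induces a vector field $X$ on $\Sigma$, well defined up to a positive factor.

The paper has three parts. The first one (Sections \ref{sec:infinity}, \ref{sec:sphere} and \ref{sec:char}) leads to the following characterization.

\begin{teo}\label{teo:A}
For a regular left-invariant metric $q$ on $\SLC$, the following are equivalent.
\begin{itemize}
\item[(i)] The metric $q$ is complete.
\item[(ii)] All lightlike geodesics of $q$ are complete.
\item[(iii)] Either $\Sigma$ is empty, or $\Sigma$ consists of two tori $T$ and $-T$ on which $X$ has no zero, and the orbits of $X$ in $T$ are all closed or all dense.
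\end{itemize}
\end{teo}

The second alternative in (iii) is explicit. The orbits project to curves that bounce between the two boundary circles of an annulus in the Riemann sphere, following Equation \eqref{eq:billiard} below. The condition is that their return map be defined and conjugate to a rotation.

The second part (Section \ref{sec:persistent}) is the core of the paper. There we show that the torus $T$ cannot remain filled with closed orbits along a hypersurface of metrics. This gives a purely algebraic answer for a generic metric.

\begin{teo}\label{teo:B}
A left-invariant metric on $\SLC$ whose dual form does not change sign on $\NN$ is complete. The remaining complete metrics form a nowhere dense subset $\mathcal E$ of the space of metrics. In particular, a metric lies in the interior of the set of complete metrics if and only if its dual form has no zero on $\NN$.
\end{teo}

Thus the criterion for $\SLR$ is valid on an open and dense set of metrics on $\SLC$, and Tholozan's sufficient condition characterizes stable completeness. In the third part (Section \ref{sec:set}) we finish the proof of this theorem and show that the exceptions cannot be neglected.

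\begin{teo}\label{teo:C}
Consider the left-invariant metrics on $\SLC$ of any fixed indefinite signature.
\begin{itemize}
\item[(a)] Those in $\mathcal E$ form a set of positive Lebesgue measure. Hence the set of complete metrics is not semi-algebraic.
\item[(b)] There is an incomplete metric that has no conical spiral and is a limit of complete metrics.
\end{itemize}
\end{teo}

A classification by finitely many polynomial inequalities, like the one for $\SLR$, therefore does not exist. This conclusion passes to larger groups.

\begin{coro}\label{cor:D}
Let $G$ be a semisimple Lie group whose Lie algebra contains a copy of $\slC$. Then the set of complete left-invariant pseudo-Riemannian metrics on $G$ is neither closed nor semi-algebraic.
\end{coro}

This applies, for instance, to all complex semisimple groups, to $\mathrm{SL}(n,\R)$ for $n\geq4$, and to $\mathrm{SO}(m,n)$ and $\mathrm{SU}(m,n)$ for $m\ge3$, $n\ge1$. Non-closedness was known for a non-unimodular solvable group \cite{CFZ}. Two questions are left open here. We do not decide the completeness of each non-regular metric whose dual form changes sign on $\NN$, and we do not know whether the last assertion of Theorem \ref{teo:B} holds for all semisimple groups.

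The link between lightlike completeness and circle diffeomorphisms is due to Carri\`ere and Rozoy \cite{CR}, in the setting of Lorentzian tori, and Lemma \ref{lem:wandering} adapts their idea. Foliations at infinity of homogeneous Hamiltonians with two degrees of freedom also appear in the theory of internal waves \cite{CSR}. The proof of Proposition \ref{prop:suff} is a variant of the distortion argument of Denjoy and Schwartz \cite{Schwartz}.

\section{The Euler-Arnold vector field at infinity}\label{sec:infinity}

From now on $\fg=\slC$ and $B(x,y)=\re\Tr(xy)$. We use the Euclidean structure $\langle x,y\rangle=\re\Tr(xy^*)$. It is convenient to allow degenerate quadratic forms $H(z)=B(z,Lz)$, with $L$ self-adjoint for $B$. The Euler-Arnold vector field of $H$ is $E(z)=[z,Lz]$. We say that $H$ is complete if $E$ is complete, and regular if $E$ has no zero on $\NN$. The functions $H$ and $\det$ are first integrals of $E$, and if $z(t)$ is a solution then so is $-z(-t)$.

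The moment map of the action of $\SLC$ on $T^*\C\PP^1$ sends the covector $\re(p\,d\zeta)$ at the point $\zeta$ to
\begin{equation}\label{eq:moment}
z=p\begin{pmatrix}\zeta&-\zeta^2\\ 1&-\zeta\end{pmatrix}.
\end{equation}
It identifies the complement of the zero section with the adjoint orbit $\NN=\{z\neq0:\det z=0\}$. The restriction of $E$ to $\NN$ becomes the Hamiltonian vector field of $H$, up to a universal constant factor that we absorb in the time variable. In these coordinates
\begin{equation}\label{eq:PR}
H=\re\big(P(\zeta)p^2\big)+R(\zeta)|p|^2,\qquad R(\zeta)=\sum_{j,l=0}^2 r_{jl}\,\zeta^j\bar\zeta^l,
\end{equation}
where $P$ is a complex polynomial of degree at most $4$ and $(r_{jl})$ is a Hermitian matrix. The same description holds after any M\"obius change of coordinate, which takes care of $\zeta=\infty$.

Every pair $(P,R)$ occurs. It determines $H$ up to a combination of $\re\det$ and $\im\det$, and adding such a combination does not change $E$. Unless the signature is at stake, we therefore identify $H$ with $(P,R)$. The form $K_0(z)=|z|^2$ corresponds to $(0,R_0)$, where $R_0=(1+|\zeta|^2)^2$.

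Write $z=r\omega$ with $r=|z|$, and decompose $E(\omega)=X(\omega)+\varphi(\omega)\omega$ with $X$ tangent to the unit sphere $S^5$. In the time $\tau$ defined by $d\tau=r\,dt$, the equation $\dot z=E(z)$ reads
\begin{equation}\label{eq:polar}
\omega'=X(\omega),\qquad r'=\varphi(\omega)\,r .
\end{equation}
Let $M=\NN\cap S^5$ and $h=H|_M$, so that $\Sigma=\{h=0\}$. The Liouville form of $\NN$ is $r\alpha$, where $\alpha$ is a contact form on $M$. Since $E=rX+r^2\varphi\,\partial_r$ and $H=r^2h$, Hamilton's equation $\iota_E\,d(r\alpha)=-dH$ gives
\begin{equation}\label{eq:contact}
\alpha(X)=2h,\qquad \iota_Xd\alpha+\varphi\,\alpha=-dh .
\end{equation}

In particular, $H$ is regular if and only if $0$ is a regular value of $h$. Non-regular forms thus make up a closed semi-algebraic set. It has empty interior, by Sard's theorem applied along the lines $H+sK_0$, so it lies in an algebraic hypersurface.

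By \eqref{eq:contact}, $X$ vanishes at a point of $\Sigma$ exactly when $dh$ is a multiple of $\alpha$ there. If $dh\ne0$ at such a point then $\varphi\neq0$, and the corresponding ray carries an incomplete solution $\dot r=\varphi r^2$. At the points of $\Sigma$ where $X\ne0$, the kernel of $\alpha|_{T\Sigma}$ is spanned by $X$.

\begin{lemma}\label{lem:basic}
Assume that $X$ has no zero on $\Sigma$. Let $\psi_\tau$ be its flow on $\Sigma$, and let $\sigma$ be the area form on $\Sigma$ defined by $dh\wedge\sigma=\alpha\wedge d\alpha$.
\begin{itemize}
\item[(a)] Pulling back by $\psi_\tau$ multiplies both $\alpha|_{T\Sigma}$ and $\sigma$ by the factor $r(0)/r(\tau)=\exp(-\int_0^\tau\varphi)$.
\item[(b)] Let $H_s$ be a smooth family of forms with $H_0=H$, and let $\gamma_s(\tau)$ be a smooth family of orbits of $X_s$ in $\Sigma_s$. If $K=\partial_sH_s$ and $\nu=\partial_s\gamma_s$ at $s=0$, then $\big(r\,\alpha(\nu)\big)'=r\,K(\gamma_0)$.
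\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{eq:contact} we have $\mathcal L_X\alpha=dh-\varphi\alpha$, and $\iota_X\sigma=\alpha$ on $\Sigma$. This proves (a). For (b), note that $\alpha(\gamma_s')=0$ for all $s$ and that $dh(\nu)=-K(\gamma_0)$. Hence $\alpha(\nu)'=d\alpha(X,\nu)=K(\gamma_0)-\varphi\,\alpha(\nu)$, and the result follows from \eqref{eq:polar}.
\end{proof}

We will use several times Glaeser's elementary inequality: a function $f\ge0$ with bounded $C^2$ norm satisfies $|df|^2\leq Cf$ on compact subsets of its domain.

\begin{proposition}\label{prop:semidef}
If $H$ does not change sign on $\NN$, then $H$ is complete.
\end{proposition}

\begin{proof}
Along a solution, $\det\omega$ and $H(\omega)$ are $O(r^{-2})$. The map $\det:S^5\to\C$ is a submersion along $M$. So, when $r$ is large, $\omega$ is within $O(r^{-2})$ of a point $\bar\omega\in M$, and $h(\bar\omega)=O(r^{-2})$. Glaeser's inequality gives $dh(\bar\omega)=O(r^{-1})$. By \eqref{eq:contact}, $E(\bar\omega)=O(r^{-1})$, and then $E(\omega)=O(r^{-1})$. Therefore $|\dot z|\leq C(1+|z|)$ along the solution, which is thus complete.
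\end{proof}

\section{Lax-pair equations on the Riemann sphere}\label{sec:sphere}

Let $\pi:M\to\C\PP^1$ be the projection. By \eqref{eq:PR}, the image of $\Sigma$ is
\[
D=\{|R|\leq|P|\}.
\]

\begin{lemma}\label{lem:fibre}
If $P$ vanishes at a point of $D$, then $X$ has a zero on $\Sigma$.
\end{lemma}

\begin{proof}
The whole fibre over this point lies in $\Sigma$. At a point $\omega$ of the fibre, $dh$ is therefore the pull-back of a covector $b(\omega)$ on $\C\PP^1$, and $b(-\omega)=b(\omega)$. In turn, $\alpha$ is the pull-back of the covector $\omega$ itself. The function $b(\omega)\wedge\omega$ is odd on the fibre, so it vanishes somewhere.
\end{proof}

Where $P\neq0$, we use the \emph{flat coordinate} $v=x+iy$ given by $dv^2=d\zeta^2/P$, which is defined up to sign and translation. Put $\rho=R/|P|$. On the covector $p_1dx+p_2dy$ we have
\[
H=(\rho+1)p_1^2+(\rho-1)p_2^2 .
\]
If $\theta$ is the polar angle of $(p_1,p_2)$, then $h$ is a positive multiple of $\cos2\theta+\rho$. Hamilton's equations show that, on $\Sigma$, the field $X$ is a positive multiple of the field
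\begin{equation}\label{eq:flat}
x'=4\sin^2\theta\cos\theta,\qquad y'=-4\sin\theta\cos^2\theta,\qquad \theta'=\rho_x\sin\theta-\rho_y\cos\theta .
\end{equation}
Its zeros lie over the points where
\begin{equation}\label{eq:zeros}
\rho=1,\ \rho_x=0\qquad\text{or}\qquad\rho=-1,\ \rho_y=0,
\end{equation}
and its orbits project to solutions of
\begin{equation}\label{eq:billiard}
\frac{dy}{dx}=\pm\sqrt{\frac{1-\rho}{1+\rho}} .
\end{equation}

\begin{definition}
A connected component $A$ of $D$ is a \emph{good annulus} if it is a closed annulus, $P\neq0$ and $\rho>-1$ on $A$, and $\rho_x\neq0$ on $A\cap\{\rho=1\}=\partial A$. The form $H$ is \emph{annular} if $D$ is a good annulus. We denote by $\A$ the open set of annular forms.
\end{definition}

On a good annulus the line field $\R\,\partial_x$ is transverse to the boundary, hence orientable. So $dv$ and $\theta$ are globally defined. Since $\rho>-1$, we have $\sin\theta\neq0$ on the part of $\Sigma$ above $A$. This part thus consists of two disjoint tori $T$ and $-T$, each a double of $A$, and \emph{$y$ is monotone along every orbit}. We call \emph{fold points} the points above $\partial A$, where $\cos\theta=0$. They form circles transverse to $X$.

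\begin{lemma}\label{lem:bezout}
If one component of $D$ is a good annulus, then $H$ is annular.
\end{lemma}

\begin{proof}
The map
\[
(w_1,w_2)\longmapsto\begin{pmatrix}w_1w_2&-w_1^2\\ w_2^2&-w_1w_2\end{pmatrix},\qquad (w_1,w_2)\in\C^2=\R^4,
\]
identifies $M$ with $\R\PP^3$, and $H$ with a real quartic form. Above the good annulus $A$, the set $\{h<0\}$ consists of two open solid tori $O_+$ and $O_-$, with disjoint closures, bounded by $T$ and $-T$.

Along a boundary circle of $A$, the covector $dy$ does not vanish on the tangent vector. The loop that it defines in $M$ is therefore homotopic to the tangent lift of a simple closed curve of the sphere, which is not contractible. It follows that each of $O_+$ and $O_-$ contains a non-contractible loop of $\R\PP^3$.

Suppose that $\Sigma$ has a point $\omega$ that does not lie above $A$. Projecting from $\omega$, we obtain two non-contractible loops in $\R\PP^2$, and they must intersect. So there is a projective line through $\omega$ that meets both $O_+$ and $O_-$. On this line the quartic is not identically zero. Yet it vanishes at $\omega$, at two points of $T$ and at two points of $-T$, a contradiction.
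\end{proof}

Note that an annular form satisfies $R>|P|$ outside $D$, and hence $R>-|P|$ on the whole sphere.

\section{Characterization of geodesically complete metrics}\label{sec:char}

In Theorem \ref{teo:A} it is clear that (i) implies (ii). The other two implications are the content of Propositions \ref{prop:nec} and \ref{prop:suff}, the case of empty $\Sigma$ being covered by Proposition \ref{prop:semidef}. We will need the Denjoy-Schwartz theorem \cite{Schwartz}: a minimal set of a $C^2$ flow on a closed connected surface is a point, a closed orbit or the whole surface.

\begin{lemma}\label{lem:wandering}
Assume that $X$ has no zero on $\Sigma$. If $J\subset\Sigma$ is an arc transverse to $X$ that no orbit meets twice, then the cone over $\Sigma$ contains an incomplete solution.
\end{lemma}

\begin{proof}
The map $(\omega,\tau)\mapsto\psi_\tau(\omega)$ is injective on $J\times[0,\infty)$. By Lemma \ref{lem:basic}(a), the area of its image is
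\[
\int_J\Big(\int_0^\infty\frac{r(0)}{r(\tau)}\,d\tau\Big)|\alpha| .
\]
This area is finite. Hence the lifetime $\int_0^\infty d\tau/r$ is finite for almost every initial point in $J$.
\end{proof}

\begin{proposition}\label{prop:nec}
Let $H$ be regular, with $\Sigma\neq\emptyset$, and suppose that all solutions in the cone over $\Sigma$ are complete. Then $H$ or $-H$ is annular, and the orbits of $X$ in $T$ are all closed or all dense.
\end{proposition}

\begin{proof}
As seen in Section \ref{sec:infinity}, $X$ has no zero on $\Sigma$. By Lemma \ref{lem:fibre} and \eqref{eq:zeros}, $P\neq0$ on $D$, and $D$ is a compact surface with smooth boundary $\{|\rho|=1\}$. Let $A$ be a component of $D$. The part of $\Sigma$ above $A$ has Euler characteristic zero, and it is a two-sheeted covering of the double of $A$. So $A$ is an annulus. Moreover $dv$ is globally defined on $A$, since $\partial_x$ or $\partial_y$ is transverse to a boundary circle.

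Suppose that $\rho=1$ on exactly one boundary circle of $A$. The derivative $\rho_x$ has constant sign on this circle, and \eqref{eq:flat} gives $(\cos\theta)'=-\rho_x$ wherever $\cos\theta=0$. No orbit above $A$ can then meet the transversal $\{\cos\theta=0\}$ twice, which contradicts Lemma \ref{lem:wandering}. Thus, after replacing $H$ by $-H$ if necessary, $\rho=1$ on both circles. By Lemma \ref{lem:bezout}, $H$ is annular.

If $T$ contains no closed orbit, all its orbits are dense by the Denjoy-Schwartz theorem. Otherwise, every minimal set is a closed orbit. The holonomy of a closed orbit is analytic. If it were not the identity, the nearby orbits on one side would spiral towards the closed orbit, in the future or in the past, and a short transversal on that side would contradict Lemma \ref{lem:wandering}. So every closed orbit has a neighborhood filled with closed orbits. Since every orbit accumulates on a minimal set, every orbit is closed.
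\end{proof}

If the orbits in $T$ are all closed or all dense, then $X$ has a global cross-section $\Gamma\subset T$. The return map has finite order or is minimal. In both cases it is topologically conjugate to a rotation.

\begin{proposition}\label{prop:suff}
Suppose that $\Sigma$ consists of two tori $\pm T$ on which $X$ has no zero, and that the orbits in $T$ are all closed or all dense. Then $H$ is complete.
\end{proposition}

\begin{proof}
Assume that a solution $z=r\omega$ escapes to infinity in finite time, which we may take to be positive. By \eqref{eq:polar}, $\tau$ ranges over $[0,\infty)$, and $\int_0^\infty d\tau/r<\infty$. The map $(H,\det):S^5\to\R\times\C$ is a submersion along its zero set $\Sigma$, and its value at $\omega$ is $O(r^{-2})$. For large $\tau$, the point $\omega$ is thus within $O(r^{-2})$ of one of the two tori. They play the same role, so let it be $T$. The nearest point $\bar\omega\in T$ satisfies
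\begin{equation}\label{eq:pseudo}
\bar\omega'=X(\bar\omega)+O(r^{-2}),\qquad(\log r)'=\varphi(\bar\omega)+O(r^{-2}).
\end{equation}

Parametrize $\Gamma$ by $\eta\in\R/\Z$ so that $\alpha|_\Gamma$ is a constant multiple of $d\eta$, and let $F:\R\to\R$ be a lift of the return map. By Lemma \ref{lem:basic}(a), $F'=\exp(-\int\varphi)$, the integral being taken up to the first return. The curve $\bar\omega$ crosses $\Gamma$ at times $\tau_n$ whose gaps are bounded above and below, and $r$ varies by a bounded factor between consecutive crossings. Put $\varepsilon_n=1/r(\tau_n)$. For suitable lifts $\eta_n$ of the crossing points, \eqref{eq:pseudo} and Gronwall's inequality give
\[
\eta_{n+1}=F(\eta_n)+O(\varepsilon_n^2),\qquad
\varepsilon_{n+1}=F'(\eta_n)\,\varepsilon_n\big(1+O(\varepsilon_n^2)\big),\qquad\sum\varepsilon_n<\infty .
\]

Fix a large $N$, and let $J$ be the interval $|\eta-\eta_N|\le\varepsilon_N/2$. For $\eta\in J$ and $n\geq N$, set
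\[
d_n=\frac{F^{n-N}(\eta)-\eta_n}{\varepsilon_n}.
\]
As long as $|d_n|\leq1$, Taylor's formula gives $|d_{n+1}-d_n|\leq C\varepsilon_n$, with $C$ independent of $N$ and $\eta$. If $C\sum_{n\ge N}\varepsilon_n\le1/2$, it follows by induction that $|d_n|\leq1$ for all $n\geq N$. So the length of $F^{n-N}(J)$ is at most $2\varepsilon_n$, and tends to zero. This is impossible for a map conjugate to a rotation.
\end{proof}

This proves Theorem \ref{teo:A}.

\section{Non-persistence of periodic tori}\label{sec:persistent}

\subsection{The return map as a function of the metric}\label{sub:return}

Let $H$ be a complete annular form, and choose an analytic global cross-section in $T$. Write the nearby forms as $H'+sK_0$, with $H'$ in an affine hyperplane through $H$ transverse to $K_0$. The surface $\Sigma$ of $H'+sK_0$ is the level $\{h'=-s\}$ of $h'=H'|_M$.

For $s=0$, normal projection gives cross-sections that depend analytically on $H'$. We carry them to the other levels by the flow of an analytic vector field that is tangent to $\ker\alpha$ and on which $dh'=-1$. Such a field exists because $dh'|_{\ker\alpha}\neq0$. We obtain an analytic family of cross-sections $c(H',s,\eta)$, $\eta\in\R/\Z$, with $\alpha(\partial_sc)=0$, which we orient so that $\alpha(\partial_\eta c)>0$. The lifted return maps $F$ form an analytic family. We denote by $\rot F$ their rotation number, which is a continuous function of the form. By Theorem \ref{teo:A} and the Denjoy-Schwartz theorem, for forms near $H$,
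\begin{equation}\label{eq:criterion}
\text{the form is incomplete}\iff \rot F=m/l\in\mathbb Q\ \text{ and }\ F^l\not\equiv\mathrm{id}+m .
\end{equation}

\begin{lemma}\label{lem:monotone}
We have $\partial_sF>0$. If $H'+s_0K_0$ is complete, then the rotation number of $H'+sK_0$ differs from that of $H'+s_0K_0$ for every $s\neq s_0$.
\end{lemma}

\begin{proof}
Integrate Lemma \ref{lem:basic}(b) along the orbit of $c(H',s,\eta)$, up to the first return time $\tau_1$. Since $\alpha(X)=\alpha(\partial_sc)=0$, we get
\[
r(\tau_1)\,\alpha(\partial_\eta c)\,\partial_sF=\int_0^{\tau_1}r\,d\tau>0 .
\]
If $H'+s_0K_0$ is complete, conjugate its map $F_{s_0}$ to a translation. The same conjugacy turns $F_s$ into a map that differs from this translation by a periodic function without zeros, and so it has another rotation number.
\end{proof}

We call an annular form $H$ \emph{periodic} if all the orbits in $\Sigma$ are closed. By Lemma \ref{lem:basic}(a) we then have
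\begin{equation}\label{eq:neutral}
\oint_\gamma\varphi\,d\tau=0\quad\text{for every orbit }\gamma\subset\Sigma .
\end{equation}
For a periodic form we choose a cross-section that meets each orbit once, so that $F=\mathrm{id}$ at $H$. By Lemma \ref{lem:monotone}, near $H$ the equation $F(\eta)=\eta$ is equivalent to $s=\hat s(H',\eta)$, for an analytic function $\hat s$.

\begin{definition}
A periodic form $H$ is \emph{persistent} if $F=\mathrm{id}$ for all forms in a hypersurface through $H$ or, equivalently, if $\hat s$ does not depend on $\eta$.
\end{definition}

The first formulation shows that this notion does not depend on the choices made.

\begin{teo}\label{teo:persistent}
There is no persistent form.
\end{teo}

The closed orbits may be arbitrarily long, and only finitely many parameters are available to perturb them. Our argument is therefore global. We continue the hypersurface analytically until it reaches the boundary of $\A$, and find a contradiction there.

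Suppose then that a persistent form exists. For an integer $k$, let $W$ be the set of persistent forms for which each orbit has at most $k$ fold points and has a projection that winds at most $k$ times around $D$. We fix $k$ so that $W\neq\emptyset$. When we consider a sequence $H_n\in W$ converging to a form $H_*$, the associated objects carry the same subscripts, $n$ is large, and the constants $C$ depend neither on $n$ nor on the orbit.

\subsection{Continuation of the hypersurface}

\begin{lemma}\label{lem:time}
Let $H_n\in W$ converge to a form $H_*$ with $P_*\neq0$ on $D_*$. Let $U\subset M$ be an open set containing the zeros of $X_*$ on $\Sigma_*$. Then every orbit $\gamma\subset\Sigma_n$ satisfies $\oint_\gamma|dy|\leq C$, and spends at most a time $C$ outside $U$ during one period.
\end{lemma}

\begin{proof}
The curves $\partial D_n$ are algebraic of bounded degree, so their spherical length is bounded by Crofton's formula. They stay away from the zeros of $P_*$, so their flat length is bounded too. Since $y$ is monotone along $\gamma$, and $\pi(\gamma)$ winds at most $k$ times around $D_n$, we get $\oint_\gamma|dy|=|\oint_\gamma dy|\leq C$.

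Next, there is $\delta>0$ such that $\int|dy|\geq\delta$ on every orbit segment of duration $1$ that starts in $\Sigma_n\setminus U$. Otherwise we would obtain in the limit a non-constant orbit segment in $\Sigma_*$ with $y'\equiv0$. By \eqref{eq:flat}, $\sin\theta\cos\theta$ would vanish on it, so that $x$, $y$ and $\theta$ would all be constant. Integrating over the starting point, we see that the time spent outside $U$ is at most $\delta^{-1}\oint_\gamma|dy|$.
\end{proof}

\begin{lemma}\label{lem:W}
The set $W$ is an analytic hypersurface, closed in $\A$. For $H\in W$, the linear functional
\[
\mu_H(K)=\frac{\oint_\gamma K(\omega)\,r\,d\tau}{\oint_\gamma r\,d\tau}
\]
does not depend on the orbit $\gamma\subset\Sigma$, and $T_HW=\ker\mu_H$.
\end{lemma}

\begin{proof}
Let $H_n\in W$ converge to $H\in\A$. By Lemma \ref{lem:time} with $U=\emptyset$, the periods are bounded, so $H$ is periodic. Use a cross-section for which $F=\mathrm{id}$ at $H$. The return maps of the $H_n$ have bounded finite order and their rotation numbers tend to $0$, so they are equal to the identity for large $n$. Since $H_n$ is persistent, $\partial_\eta\hat s$ vanishes for an open set of $H'$, and hence identically. Thus $H$ is persistent, and $H_n$ lies on the graph of $\hat s$.

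All forms on this graph are persistent. The number of fold points and the winding number are constant along it, since they depend only on the homology class of the orbit in $T$. So $H\in W$, and $W$ coincides with the graph near $H$.

If $K\in T_HW$, each orbit $\gamma$ belongs to a family of closed orbits as in Lemma \ref{lem:basic}(b). Integrating over a period and using \eqref{eq:neutral}, we get $\oint_\gamma K\,r\,d\tau=0$. The functional defined by $\gamma$ thus vanishes on $T_HW$ and takes the value $1$ on $K_0$. These two properties determine it.
\end{proof}

Observe that $\min_MK\leq\mu_H(K)\leq\max_MK$ for all $H\in W$.

\subsection{The boundary of the hypersurface}

\begin{definition}
A form in the closure $\overline\A$ is \emph{tame} if the following conditions hold.
\begin{itemize}
\item[(T1)] $P\neq0$ on $D$.
\item[(T2)] At every point where $\rho=1$ and $\rho_x=\rho_{xx}=0$, we have $\rho_y\neq0$ and $\rho_{xxx}\neq0$. Such a point is called an \emph{inflection}.
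\item[(T3)] The function $\rho$ has at most one critical point on $\{|\rho|=1\}$, and it is non-degenerate. Such a point is called a \emph{node}.
\end{itemize}
\end{definition}

Tameness is an open condition in $\overline\A$. A tame form has finitely many inflections, and $\rho_{xx}\ne0$ at a node with $\rho=1$.

For a tame form, \emph{every zero of $X$ on $\Sigma$ lies over an inflection or over the node}. Indeed, $\rho\geq-1$ everywhere, so a point with $\rho=-1$ is critical. The only other possibility left by \eqref{eq:zeros} is a point with $\rho=1$, $\rho_x=0$ and $\rho_y\rho_{xx}\neq0$. There $y$ would have a strict local extremum on the smooth curve $\{\rho=1\}$. A local extremum would persist for all nearby forms, and none of them could be annular.

\begin{lemma}\label{lem:tame}
The set $\overline W\setminus\A$ contains a tame form.
\end{lemma}

\begin{proof}
Fix the polynomial $P$ of some element of $W$. Away from the zeros of $P$, put $g_\pm=(R\mp|P|)/R_0$. By a line we mean a germ of straight line in the flat coordinate.

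\smallskip
\noindent{\it Claim:} For almost every $R$ the following hold.
\begin{itemize}
\item[(G1)] At each zero of $P$, we have $|d(R/R_0)|\neq|P'|/R_0$.
\item[(G2)] The critical points of $g_+$ and $g_-$ are non-degenerate, and no two of them have the same critical value.
\item[(G3)] At no point do the first four derivatives of $g_+$ along a line all vanish.
\item[(G4)] At no critical point of $g_+$ do the second and third derivatives along a line both vanish.
\end{itemize}

\begin{proof}[Proof of the Claim]
The $1$-jets of $R$ at two distinct points can be prescribed arbitrarily, as one sees by placing the points at $0$ and $\infty$. This gives (G1) and, by parametric transversality, (G2). A failure of (G3) or of (G4) is a solution of four equations on the three-dimensional manifold of pointed lines. It is enough to check that these equations, which are affine in $R$, are independent. Place the point at $\zeta=0$, with the line tangent to the real axis. The functions $\re\zeta$, $|\zeta|^2$, $|\zeta|^2\re\zeta$, $|\zeta|^4$ vanish along the line to orders exactly $1,2,3,4$, which settles (G3). The first three of them, together with $\im\zeta$, settle (G4).
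\end{proof}

These conditions are unchanged when $(P,R)$ is replaced by $(e^{i\beta}P,R+sR_0)$, with $\beta,s\in\R$. Since $W$ is transverse to $K_0=(0,R_0)$, it contains a form $(P,R)$ that satisfies them. By Lemma \ref{lem:W}, there is a maximal curve
\[
H_\beta=\big(e^{i\beta}P,\;R+s(\beta)R_0\big)\in W,\qquad0\leq\beta<\beta_*,\quad s(0)=0,
\]
and its derivative $s'(\beta)=-\mu_{H_\beta}(ie^{i\beta}P,0)$ is bounded.

A boundary circle of $D$ moves continuously with $\beta$ and avoids the zeros of $P$. The integral of $dv$ over it is therefore $e^{-i\beta/2}$ times a constant. The imaginary part of this integral never vanishes, because $dy\neq0$ along the circle. Hence $\beta_*\leq2\pi$, and $H_\beta$ has a limit $H_*$ as $\beta\to\beta_*$. By maximality and Lemma \ref{lem:W}, $H_*\notin\A$. Let us check that $H_*$ is tame.

Suppose that $P$ vanishes at a point of $D_*$. The fibre over this point lies in $\Sigma_*$, and $dh_*\neq0$ along it by \eqref{eq:PR} and (G1). For every nearby form, $\Sigma$ then contains a circle invariant under $\omega\mapsto-\omega$, obtained by moving the fibre along the normals to $\Sigma_*$. This is impossible for an annular form, as $T$ and $-T$ are disjoint. So (T1) holds.

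For $H_*$, the function $\rho\mp1$ is the product of $g_\pm+s(\beta_*)$ and a positive function. Thus (T3) follows from (G2).

Finally, consider a point where $\rho=1$ and $\rho_x=\rho_{xx}=0$, and take it as the origin. If $\rho_y=0$, then $\rho_{xy}\neq0$ by (G2) and $\rho_{xxx}\neq0$ by (G4). The set $\{\rho_x=0\}$ is then a smooth curve, on which
\[
y=-\frac{\rho_{xxx}(0)}{2\rho_{xy}(0)}\,x^2+O(x^3),\qquad\rho-1=-\frac{\rho_{xxx}(0)}3\,x^3+O(x^4).
\]
This change of sign persists, so all nearby forms have a point with $\rho=1$ and $\rho_x=0$, contradicting $H_*\in\overline\A$. Hence $\rho_y\neq0$. If $\rho_{xxx}=0$, then $\rho_{xxxx}\neq0$ by (G3), and $y$ has a strict local extremum on $\{\rho=1\}$, which we have already excluded. This proves (T2).
\end{proof}

\begin{lemma}\label{lem:steer}
The set $\overline W\setminus\A$ contains a tame form with at most one inflection.
\end{lemma}

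\begin{proof}
Choose a tame $H_*\in\overline W\setminus\A$ with the least number of inflections $\zeta_1,\dots,\zeta_j$, and suppose that $j\geq2$. For $H$ near $H_*$, the curve $\{\rho=1\}$ is a graph $y=y(x)$ near $\zeta_i$, and $d^2y/dx^2$ has a unique zero there. Let $e_i(H)$ be the slope $dy/dx$ at this zero. The function $e_i$ is smooth, it vanishes exactly when $H$ has an inflection near $\zeta_i$, and it has no zero on $\A$. For a variation $\dot R$ of $R$ alone, its differential at $H_*$ is
\[
de_i(0,\dot R)=-\partial_x\Big(\frac{\dot R}{|P|\,\rho_y}\Big)(\zeta_i)=a_i\,\partial_x\dot R(\zeta_i)+b_i\,\dot R(\zeta_i),\qquad a_i\neq0 .
\]

Place $\zeta_1$ at $0$ and $\zeta_2$ at $\infty$. In the matrix of $\dot R$, take $r_{00}=r_{22}=1$ and $r_{02}=0$. Choose $r_{01}$ and $r_{12}$ so that $de_1=de_2=0$, and then $r_{11}$ so large that the matrix is positive definite. We obtain a form $K_3$, positive on $M$, with $de_1(K_3)=de_2(K_3)=0$. Using $r_{01}$ and $r_{12}$ again, we find forms $K_1,K_2$ with $de_i(K_l)=\delta_{il}$ for $i,l\in\{1,2\}$.

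We have $\mu_H(K_3)\geq\min_MK_3>0$, and the functionals $\mu_H$ are uniformly bounded. So, for $H\in W$ near $H_*$, the restriction of $(de_1,de_2,\mu_H)$ to the span of $K_1,K_2,K_3$ has a uniformly bounded inverse. Consequently $W$ carries, near $H_*$, a bounded smooth tangent vector field along which $e_1$ is constant and $e_2$ varies with unit speed.

Start at a point $H_0\in W$ very close to $H_*$, and follow this field in the direction in which $|e_2|$ decreases. Since $e_2\neq0$ on $\A$, the trajectory ceases to exist after a time at most $|e_2(H_0)|$. Its limit $H_1$ is close to $H_*$ and does not belong to $W$. As $W$ is closed in $\A$, the form $H_1$ is a tame element of $\overline W\setminus\A$. But $e_1(H_1)=e_1(H_0)\neq0$, so $H_1$ has fewer inflections than $H_*$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{teo:persistent}}

Let $H_*$ be given by Lemma \ref{lem:steer}, and let $H_n\in W$ converge to it. If $H_*$ has a node, we denote by $\pm\omega_0$ the two points of $\Sigma_*$ above it. They are non-degenerate critical points of $h_*$, since $h_*$ is a positive multiple of $\cos2\theta+\rho$. If $H_*$ has an inflection, we denote by $\pm\omega_1$ the two points of $\Sigma_*$ above it. We first show that the node can change $r$ only by a bounded factor.

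\begin{lemma}\label{lem:node}
Let $U_1$ be a neighborhood of $\{\pm\omega_1\}$, or the empty set if there is no inflection. Then every orbit $\gamma\subset\Sigma_n$ satisfies $\int_{\gamma\setminus U_1}|\varphi_n|\,d\tau\leq C$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:time} and by symmetry, it suffices to bound the integral over the part of $\gamma$ in some small ball around $\omega_0$. By \eqref{eq:contact}, on $\Sigma_n$ we have
\[
|\varphi_n|\leq C|dh_n|\leq C\big(|\sin2\theta|+|d\rho|\big),
\]
where $\rho$ and the flat coordinates are those of $H_n$. The time of \eqref{eq:flat} is comparable to $\tau$, so we may use it instead.

Suppose first that $\rho=-1$ at the node. For $H_n$ we have $\rho+1>0$, so Glaeser's inequality gives $|d\rho|^2\leq C(\rho+1)=2C\sin^2\theta$ on $\Sigma_n$. Near $\omega_0$ we thus have $|\varphi_n|\leq C|\sin\theta|\leq C|y'|$, and the bound follows from Lemma \ref{lem:time}.

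Suppose now that $\rho=1$ at the node, and let $\kappa\neq0$ be the value of $\rho_{xx}$ there. Put $u=\cos\theta$ and $w=\rho_x$, so that $1-\rho=2u^2$ on $\Sigma_n$. The curve $\{\rho_x=0\}$ is a graph $x=x_n(y)$, and $|x-x_n(y)|\leq C|w|$. The function $f_n(y)=\rho(x_n(y),y)-1$ has no zero, because $H_n$ is annular. Hence $(f_n')^2\leq C|f_n|$. Moreover,
\[
f_n(y)=\rho-1+O(w^2)=O(u^2+w^2),\qquad\rho_y=f_n'(y)+O(|w|).
\]
It follows that $|\varphi_n|\leq C(|u|+|w|)$ near $\omega_0$. By \eqref{eq:flat},
\begin{equation}\label{eq:uw}
\begin{pmatrix}u\\ w\end{pmatrix}'=
\begin{pmatrix}\rho_y\sin\theta&-\sin^2\theta\\ 4\rho_{xx}\sin^2\theta-4\rho_{xy}\,u\sin\theta&0\end{pmatrix}
\begin{pmatrix}u\\ w\end{pmatrix}.
\end{equation}
In a small ball $U_0$ around $\omega_0$, this matrix is as close as we wish to $\left(\begin{smallmatrix}0&-1\\4\kappa&0\end{smallmatrix}\right)$. Note that $U_0$ contains no closed orbit, since $y$ is monotone and non-constant along orbits.

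If $\kappa>0$, the non-zero vector $(u,w)$ turns with angular speed bounded below. As an orbit has at most $k$ fold points, each of its visits to $U_0$ has bounded duration. Orbits through points tending to the zero $\omega_0$ would stay in $U_0$ for arbitrarily long times. So $\Sigma_n$ avoids a fixed neighborhood of $\omega_0$, and there is nothing to prove.

If $\kappa<0$, let $a$ and $b$ be the expanding and contracting coordinates of $(u,w)$ for the constant matrix. By \eqref{eq:uw}, $(|a|-|b|)'\geq C^{-1}(|a|+|b|)$ almost everywhere. So $\int(|u|+|w|)$ is bounded on each visit to $U_0$. Let $U_0'$ be a smaller concentric ball. Each visit that reaches $U_0'$ spends a definite amount of time in $U_0\setminus U_0'$. By Lemma \ref{lem:time}, the number of these visits is bounded. This bounds the integral over $\gamma\cap U_0'$.
\end{proof}

We now distinguish three cases.

\smallskip
\noindent{\it Case 1: there is an inflection.} Then $dh_*(\omega_1)\neq0$ and $X_*(\omega_1)=0$, so $\varphi_*(\omega_1)\neq0$. Choose a small ball $U$ around $\omega_1$ in which $\varphi_n$ has constant sign and is bounded away from zero, and such that $\Sigma_n\cap U$ is connected. Then $\Sigma_n\cap U$ lies in one of the two tori, and $\Sigma_n\cap(-U)$ lies in the other.

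Let $\gamma_n\subset\Sigma_n$ be orbits through points tending to $\omega_1$. They avoid $-U$. They are not contained in $U$, by \eqref{eq:neutral}, and so the time they spend in $U$ during one period tends to infinity. By Lemma \ref{lem:node}, $|\oint_{\gamma_n}\varphi_n\,d\tau|\to\infty$. This contradicts \eqref{eq:neutral}.

\smallskip
\noindent{\it Case 2: there is no inflection, there is a node, and the surfaces $\Sigma_n$ accumulate at $\omega_0$.} After passing to a subsequence, take orbits $\gamma_n\subset\Sigma_n$ through points tending to $\omega_0$. Their periods tend to infinity, since no closed orbit lies in a small ball around $\omega_0$. By Lemma \ref{lem:time}, they spend a bounded time outside any given neighborhood of $\{\pm\omega_0\}$. By Lemma \ref{lem:node} and \eqref{eq:neutral}, $r$ varies by a bounded factor along every orbit in $\Sigma_n$. Consider the form
\[
K(z)=|z|^2-\langle z,\omega_0\rangle^2\geq0,
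\]
whose only zeros on $M$ are $\pm\omega_0$. Computing with $\gamma_n$, we find $\mu_{H_n}(K)\to0$. But $\mu_{H_n}$ can be computed with any orbit, by Lemma \ref{lem:W}. So the supremum $m_n$ of the time averages of $K$ over all orbits in $\Sigma_n$ tends to zero.

By Lemma \ref{lem:basic}(a), the flow distorts the area $\sigma_n$ by a bounded factor, for all times. Hence $\int K\,\sigma_n\leq C\int(K\circ\psi_\tau)\,\sigma_n$ for every $\tau$. Averaging in $\tau$ gives
\begin{equation}\label{eq:area}
\int_{\Sigma_n}K\,\sigma_n\leq C\,m_n\int_{\Sigma_n}\sigma_n .
\end{equation}
The total areas are bounded. Indeed, $\sigma_n$ is comparable to the Euclidean area divided by $|dh_n|$. Near $\pm\omega_0$, $|dh_n|$ is comparable to the distance to the critical point of $h_n$. By Crofton's formula, the quartic surface $\Sigma_n$ has Euclidean area $O(\varepsilon^2)$ in any ball of radius $\varepsilon$, and summing over dyadic shells gives the bound.

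So the right-hand side of \eqref{eq:area} tends to zero. The left-hand side does not, because the orbits $\gamma_n$ also accumulate at a point of $\Sigma_*\setminus\{\pm\omega_0\}$, near which $K>0$ and $\Sigma_n$ converges smoothly. This is a contradiction.

\smallskip
\noindent{\it Case 3: there is no inflection, and the surfaces $\Sigma_n$ accumulate at no zero of $X_*$.} If there is a node, $h_*$ cannot change sign near $\omega_0$. The node is then an isolated point of $D_*$, and $D_n$ stays away from it. Let $A$ be $D_*$ with this point removed, or $D_*$ itself if there is no node. No zero of $X_*$ lies above $A$. So $\rho>-1$ on $A$, and $\rho_x\neq0$ on $A\cap\{\rho=1\}$. It follows that $A$ is diffeomorphic to $D_n$ for large $n$, and hence is a good annulus. By Lemma \ref{lem:bezout}, $H_*\in\A$, which is again a contradiction.

\smallskip
Theorem \ref{teo:persistent} is proved. \qed

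\section{The set of complete metrics}\label{sec:set}

The map sending a metric to its dual form is a birational diffeomorphism that preserves the signature, and the map $H\mapsto(P,R)$ is linear and onto. We may therefore keep working with forms.

We will use the following observation, in the setting of Subsection \ref{sub:return}. If a form $H_1$ is incomplete then, by \eqref{eq:criterion}, some function $F^l-\mathrm{id}-m$ has a zero but is not identically zero. By Lemma \ref{lem:monotone},
\begin{equation}\label{eq:tongue}
F^l-\mathrm{id}-m\ \text{ takes both signs at $H_1+sK_0$, for all small $s\ne0$ of a suitable sign.}
\end{equation}
Taking both signs is an open condition on the form, and it implies that $\rot F=m/l$ and that the form is incomplete.

\begin{proof}[Proof of Theorem \ref{teo:B}]
The first assertion is Proposition \ref{prop:semidef}. For the second one, suppose that complete forms are dense in a non-empty open set $\mathcal U$ of forms that change sign on $\NN$. Regular forms are open and dense, so $\mathcal U$ contains a regular complete form. By Proposition \ref{prop:nec} we may assume that it is annular, and we shrink $\mathcal U$ so that the return maps are defined on it.

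By \eqref{eq:tongue}, an incomplete form in $\mathcal U$ would produce an open set of incomplete forms in $\mathcal U$. So all the forms in $\mathcal U$ are complete. By Lemma \ref{lem:monotone}, the rotation number takes a rational value at some $H\in\mathcal U$, which is then periodic. If a form near $H$ has one closed orbit in $\Sigma$, then all its orbits are closed, since it is complete. Thus a return map with a fixed point is the identity, and $\hat s(H',\eta)$ does not depend on $\eta$. This means that $H$ is persistent, contradicting Theorem \ref{teo:persistent}.

Finally, the forms with no zero on $\NN$ make up an open set of complete forms. Any other form is a limit of forms that change sign on $\NN$, and hence of incomplete forms.
\end{proof}

For Theorem \ref{teo:C} we need a result of Herman \cite{Herman}. If $F_s$, $s\in[s_0,s_1]$, is a smooth family of lifts of smooth circle diffeomorphisms and $\rot F_{s_0}\neq\rot F_{s_1}$, then the set of $s$ for which $\rot F_s$ is irrational has positive Lebesgue measure.

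\begin{proof}[Proof of Theorem \ref{teo:C}]
We start from metrics with a rotational symmetry, in the spirit of \cite{EKV}. For $\epsilon=\pm1$, let
\[
H_0(z)=|b|^2+|c|^2+\epsilon(\re a)^2-3(\im a)^2,\qquad z=\begin{pmatrix}a&b\\ c&-a\end{pmatrix}.
\]
These forms have signatures $(5,1)$ and $(4,2)$. Adding a large multiple of $\re\det$ gives signature $(3,3)$ without changing $E$, and the other indefinite signatures follow by a change of sign. By \eqref{eq:moment},
\[
P=\tfrac12(\epsilon+3)\zeta^2,\qquad R-|P|=1-3|\zeta|^2+|\zeta|^4,\qquad R+|P|=1+\epsilon|\zeta|^2+|\zeta|^4>0 .
\]
The flat coordinate is a real multiple of $\log\zeta$, and so $H_0$ is annular. Since $H_0$ is invariant under conjugation by diagonal unitary matrices, $\im a$ is a first integral. The first integral $H_0+4(\im a)^2$ is positive on $\NN$, so its common level sets with $\det$ are compact. Hence $H_0$ is complete.

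Apply Subsection \ref{sub:return} at $H_0$, and fix a small $\delta>0$. By Lemma \ref{lem:monotone} and continuity, the rotation numbers of $H'-\delta K_0$ and $H'+\delta K_0$ are different for all $H'$ close to $H_0$. By Herman's theorem and Fubini's theorem, the forms $H'+sK_0$ with $|s|\le\delta$ and irrational rotation number have positive measure. They are complete by \eqref{eq:criterion}, and they change sign on $\NN$. A nowhere dense semi-algebraic set has measure zero, so (a) follows from Theorem \ref{teo:B}.

By Theorem \ref{teo:B}, one of these segments contains an incomplete form $H'+s_1K_0$ with $|s_1|<\delta$. Let $m/l$ be its rotation number, and let $I\subset[-\delta,\delta]$ be the closed interval on which the rotation number equals $m/l$. By \eqref{eq:tongue}, $I$ is not a point. It is not the whole segment either, so it has an endpoint $s_*$ with $|s_*|<\delta$. The form $H'+s_*K_0$ is incomplete by Lemma \ref{lem:monotone}. It is a limit of forms with irrational rotation number, which are complete.

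At $s_*$ the function $F^l-\mathrm{id}-m$ does not change sign, since the rotation number is not locally constant there. So $(F^l)'=1$ at every periodic point. By Lemma \ref{lem:basic}(a), $r$ returns to its initial value along every closed orbit in $\Sigma$. On the other hand, a conical spiral must lie in the cone over $\Sigma$, because the first integrals $H$ and $\det$ are homogeneous. It would project to a closed orbit along which $r$ does not return to its initial value. So there is no conical spiral, and (b) is proved.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:D}]
Let now $\fg$ be the Lie algebra of $G$, let $\fh\simeq\slC$ be a subalgebra, and let $j:\fg^*\to\fh^*$ be the restriction map. Denote by $B^*$ the dual of the Killing form of $\fg$. For $H$ in a bounded set of quadratic forms on $\fh^*$ and $\lambda$ large, the form $\widetilde H=H\circ j+\lambda B^*$ is non-degenerate. It is thus dual to a left-invariant metric on $G$.

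The invariant form $B^*$ does not contribute to the Euler-Arnold equation of $\widetilde H$. Up to a constant factor, this equation is
\[
\dot\xi=\mathrm{ad}^*_{dH(j\xi)}\,\xi,\qquad dH(j\xi)\in\fh .
\]
So $j\xi$ solves the Euler-Arnold equation of $H$, and $\xi$ solves a linear equation whose coefficients depend only on $j\xi$. As $j$ is onto, $\widetilde H$ is complete if and only if $H$ is complete. Since the map $H\mapsto\widetilde H$ is affine, the result follows from Theorem \ref{teo:C}, whose proof involves only forms in a bounded neighborhood of $H_0$.
\end{proof}

\end{document}
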